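\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dCen}{d_{\mathrm{cen}}}
\newcommand{\dWard}{d_{\mathrm{Ward}}}
\newcommand{\wnn}{W_{\mathrm{NN}}}

\title{A Short Proof of the Height Bound for\\ Hierarchical Agglomerative Clustering in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Agglomerative Clustering (HAC) builds a binary tree over $n$ points of $\R^k$ by successively joining two clusters that are nearly closest under a linkage function. Bateni, Dhulipala, Fletcher, Gowda, Hershkowitz, Jayaram and \L\k{a}cki proved that, for well-behaved linkage functions and polynomial aspect ratio, every $c$-approximate HAC produces a tree of height $\tO((kc)^{O(k)})$. This theorem is the basis of their NC algorithms for approximate HAC.

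In this work we prove the theorem in about one page. A single application of Kraft's equality replaces the potential function of the original proof, and one hypothesis, average-reducibility, turns out to be unnecessary. We also give short proofs of the algorithmic consequences. For Ward's linkage, these extend the range of dimensions from $O(\log\log n/\log\log\log n)$ to $O(\log\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) organizes a set $\cP\subseteq\R^k$ of $n$ points into a tree. It is guided by a \emph{linkage function} $d$, a symmetric and nonnegative notion of distance between sets of points. Every point starts as its own cluster. Each step replaces two clusters $A$ and $B$ by $A\cup B$, and $d(A,B)$ is called the \emph{value} of this merge. A run is \emph{$c$-approximate}, for $c\geq1$, if each value is at most $c$ times the least distance between two clusters present at that step. The \emph{dendrogram} of the run is the binary tree in which $A\cup B$ is the parent of $A$ and $B$.

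Write $\mu(A)$ for the mean of $A$ and $\Delta(A)=\sum_{a\in A}\|a-\mu(A)\|^2$. Two linkage functions are of particular interest here:
\begin{itemize}
\item \textbf{Centroid linkage:} $\dCen(A,B)=\|\mu(A)-\mu(B)\|$.
\item \textbf{Ward's linkage} \cite{ward}\textbf{:} $\dWard(A,B)=\Delta(A\cup B)-\Delta(A)-\Delta(B)$.
\end{itemize}
Both have subquadratic sequential approximation algorithms \cite{abboud,centroid}. They are harder to parallelize than average linkage, for which polylogarithmic depth was achieved in \cite{parhac}, because an approximate merge can lower the least distance between clusters.

Bateni et al.\ \cite{source} overcame this in low dimensions. Their central theorem says that the dendrogram is always shallow for a class of linkage functions that they call well-behaved, and their parallel algorithms rest on it. The proof takes nine lemmas. It cuts the run into phases by three stopping rules, follows a potential function through each phase, and counts the phases ended by each rule. We know of no other proof, which prompts the question:

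\begin{quote}\centering\itshape
Is there a direct counting argument that HAC dendrograms are shallow?
\end{quote}

\section{Our Contributions}

We give such an argument. It occupies Sections~\ref{sec:chain}--\ref{sec:conclude} and depends only on the definitions below. The other sections derive the parallel algorithms, so that no result of \cite{source} is assumed anywhere. We do not revisit the hardness theorem of \cite{source}, which is independent of the height bound.

\subsection{Well-Behaved Linkage Functions}

The notation $\tO$ suppresses factors $\poly(\log n)$ whose degree does not depend on $k$ or $c$. Logarithms are to base $2$. A family of clusters is \emph{$r$-separated} if any two distinct members are at distance at least $r$. The next four definitions come from \cite{source}.

\begin{definition}[$\alpha$-Packability]\label{dfn:pack}
For $\alpha\ge1$, we call $d$ $\alpha$-packable if there is an exponent $1\le\kappa=O(k)$ such that, for all $R\geq r>0$ and every set $A$, an $r$-separated family has at most $\alpha(3R/r)^\kappa$ members within distance $R$ of $A$.\footnote{The factor $3$ is absent in \cite{source}. Including it only weakens the hypothesis.}
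\end{definition}

\begin{definition}[Approximate Triangle Inequality]\label{dfn:tri}
This holds for $d$ if there is a constant $c_\Delta\geq1$ with $d(A,C)\leq c_\Delta(d(A,B)+d(B,C))$ whenever $|B|\geq\min(|A|,|C|)$.
\end{definition}

\noindent We set $p=\log(2c_\Delta)$, a constant, and use this inequality in the form
\begin{equation}\label{eq:tri}
d(A,C)\leq 2^p\max\bigl(d(A,B),\,d(B,C)\bigr)\qquad\text{whenever } |B|\geq|A|.
\end{equation}

\begin{definition}[Weight-Stability]\label{dfn:ws}
We call $d$ weight-stable if $d(A,A\cup B)\leq\frac{|B|}{|A|+|B|}\,d(A,B)$ for all $A,B$. (Taking $B=A$ shows that $d(A,A)=0$.)
\end{definition}

As in \cite[Section 5.1]{source}, distances are measured in units in which the two closest input points are at distance $1$ under $d$. The \emph{aspect ratio} $\rho$ is then the largest distance between two input points. Let $\Lambda$ be the largest distance between two disjoint subsets of $\cP$.

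\begin{definition}[Poly-Bounded Diameter]\label{dfn:diam}
This holds for $d$ if $\Lambda\leq\poly(\rho n)$ on every input.
\end{definition}

We call $d$ \emph{weakly well-behaved} if it satisfies Definitions~\ref{dfn:pack}--\ref{dfn:diam} with $\alpha=\tO(1)$. To be \emph{well-behaved} in the sense of \cite{source}, it must also be \emph{average-reducible}, meaning that $d(A\cup B,C)\geq\frac12(d(A,C)+d(B,C))-d(A,B)$ whenever $|C|\geq|A|+|B|$. We never use this last property.

\subsection{Bounds on Dendrogram Height}

Our main result is a new proof of \cite[Theorem 3]{source}, under the weaker hypothesis.

\begin{restatable}{theorem}{heightBound}\label{thm:height}
Let $d$ be weakly well-behaved. On $n$ points of $\R^k$ with aspect ratio $\poly(n)$, the dendrogram of every $c$-approximate HAC for $d$ has height
\[
O\bigl(\alpha^{p+1}(kc)^{O(k)}\log n\bigr)=\tO\bigl((kc)^{O(k)}\bigr).
\]
\end{restatable}

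Bateni et al.\ also state the explicit bounds $O((kc)^{O(k)}\log n)$ for centroid linkage and $O((kc)^{O(k)}\log^2n)$ for Ward's linkage.\footnote{They deduce these from a remark that the hidden factor in their theorem is $O(\alpha\log n)$. We do not claim linear dependence on $\alpha$ for general $d$. As we read it, their proof also gives $\alpha^{p+1}\log n$.} The first is the case $\alpha=1$ of Theorem~\ref{thm:height}. A separate short argument improves the second.

\begin{restatable}{theorem}{wardHeight}\label{thm:wardHeight}
On $n$ points of $\R^k$ with aspect ratio $\poly(n)$, the dendrogram of every $c$-approximate HAC for $\dWard$ has height $O\bigl((1+4\sqrt c)^k\log^2 n\bigr)$.
\end{restatable}

\subsubsection{Intuition for the Height Bound}

Suppose that a cluster absorbs $H$ others while its size, and the largest merge value $\delta$ seen so far, barely change. We would like to bound $H$ by packing, but the absorbed clusters need not exist at the same time. They are, however, all assembled from one $(\delta/c)$-separated clustering, namely the one present just before the merge of value $\delta$.

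So give each absorbed cluster one unit of charge and pass it down the dendrogram to that clustering, halving it at every node. A cluster $j$ levels down receives $2^{-j}$ and lies within distance $\poly(j)\cdot\delta$ of the absorbing cluster. By packing, the number of such clusters grows only polynomially in $j$. Hence the total charge, which is $H$, is bounded.

Three ingredients are taken from \cite{source}: packing just before the largest merge so far, bounding the movement of a cluster by its growth, and applying the triangle inequality by repeated halving. The change is that our weights decay with \emph{depth in the dendrogram}, while those of \cite{source} decay with \emph{distance}. With distance weights one must prove that merges never increase the total, and this takes average-reducibility, convexity and a cutoff on cluster sizes. Depth weights are conserved automatically, by Kraft's equality \cite{kraft}. The geometry is then needed only for a crude polynomial bound on distances.

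\subsection{Parallel HAC for Low-Height Dendrograms}

Following \cite{source}, a run has \emph{bounce-back length} at most $\ell$ if a cluster that takes part in a merge of value $v$ is at distance at least $v$ from all other clusters after at most $\ell$ of its own merges, counting that one. This length is at most the height. We take $\ell\geq2$, so that $\ell^{O(k)}$ absorbs $2^{O(k)}$.

We use the cost model of \cite{source}. Evaluating $d$ costs $\tO(1)$, and finding the $\tO(\ell^{O(k)})$ nearest neighbors of a cluster costs $\tO(\wnn+\ell^{O(k)})$ work and $\tO(\ell^{O(k)})$ depth. The algorithms are randomized, as they are there. Their bounds hold with high probability and in expectation.

\begin{restatable}{theorem}{generalAlg}\label{thm:alg}
Fix $\eps>0$ and a weakly well-behaved $d$. Consider an input in $\R^k$ of aspect ratio $\poly(n)$ on which every $(1+\eps)$-approximate HAC has height at most $h$ and bounce-back length at most $\ell$. One such HAC can be computed in $\tO(\wnn\, nh\ell^{O(k)})$ work and $\tO(h\ell^{O(k)})$ depth.
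\end{restatable}

\begin{restatable}{theorem}{concreteAlg}\label{thm:concrete}
Fix $\eps>0$. On inputs of aspect ratio $\poly(n)$, a $(1+\eps)$-approximate HAC can be computed in $\tO(n)$ work and $\tO(1)$ depth for $\dCen$ when $k=O(1)$, and for $\dWard$ when $k=O(\log\log n)$.
\end{restatable}

\noindent These statements contain \cite[Theorems 4--6]{source}.

\subsubsection{Intuition for the Algorithms}

We keep the geometric thresholds of \cite{parhac,source} and the bounce-back paths of \cite{source}, and we select paths by Luby's random marking \cite{luby}. No close pair of clusters survives for long. Every merge after the first few rounds of a threshold therefore involves a recently created cluster, so many rounds would force a tall dendrogram. (For reducible linkages, rounds were related to height in \cite{rac}.) For Ward's linkage, finer thresholds make bouncing back unnecessary, and it suffices to merge maximal matchings.

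\section{Properties of Centroid and Ward's Linkage}

This section is not needed for Theorem~\ref{thm:height}. We use the usual \emph{volume bound}: a Euclidean ball of radius $R$ in $\R^k$ holds at most $(1+2R/r)^k$ points at mutual distance at least $r$. Indeed, the open balls of radius $r/2$ around these points are disjoint and lie in a ball of radius $R+r/2$.

\subsection{Proofs for Centroid}

\begin{lemma}\label{lem:centroid}
Centroid linkage is weakly well-behaved, with $\alpha=c_\Delta=1$ and $\kappa=k$.
\end{lemma}
\begin{proof}
Packability is the volume bound, and the triangle inequality is the Euclidean one. Weight-stability follows from $\mu(A\cup B)-\mu(A)=\frac{|B|}{|A|+|B|}(\mu(B)-\mu(A))$.\footnote{If $A$ and $B$ overlap, their union is taken with multiplicity. The unions in our proofs are disjoint.} All centroids lie in the convex hull of $\cP$, so $\Lambda\leq\rho$.
\end{proof}

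\subsection{Proofs for Ward's}

Let $Z$ be the disjoint union of $A_1,\dots,A_m$. The values of any $m-1$ merges that assemble $Z$ from these sets telescope to $V=\Delta(Z)-\sum_i\Delta(A_i)$. Expanding squares gives the classical variance identities
\begin{equation}\label{eq:var}
V=\sum_i|A_i|\,\|\mu(A_i)-\mu(Z)\|^2=\sum_{i<j}\frac{|A_i||A_j|}{|Z|}\,\|\mu(A_i)-\mu(A_j)\|^2 .
\end{equation}
The case $m=2$ reads
\begin{equation}\label{eq:ward}
\dWard(A,B)=\frac{|A||B|}{|A|+|B|}\,\|\mu(A)-\mu(B)\|^2 ,
\end{equation}
so $\Lambda\leq 2n\rho$. As in \cite{abboud,source}, we sort clusters into at most $1+\log n$ \emph{classes}. Class $s$, for $s$ a power of two, holds the clusters with sizes in $[s,2s)$. By \eqref{eq:ward}, the class-$s$ centroids of an $r$-separated clustering are at least $\sqrt{r/s}$ apart.

\begin{lemma}\label{lem:ward}
If $Z$ is assembled from $m$ members of an $r$-separated clustering by Ward's merges of value at most $R$, then $m\leq2(1+\log n)(1+\sqrt{8R/r})^k$.
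\end{lemma}
\begin{proof}
We have $V\leq mR$, so by \eqref{eq:var} at least half of the members satisfy $|A_i|\,\|\mu(A_i)-\mu(Z)\|^2\leq2R$. Those of class $s$ have their centroids within $\sqrt{2R/s}$ of $\mu(Z)$. Apply the volume bound to each class.
\end{proof}

\noindent\textbf{Remark.} We treat Ward's linkage directly also because, contrary to \cite[Theorem 2]{source}, it is not $\tO(1)$-packable around small sets. On the line, take $m$ clusters of $2m^2$ points each, with centroids $1/m,2/m,\dots,1$. They are $1$-separated, yet all $m=\Theta(n^{1/3})$ of them are within distance $1$ of $\{0\}$. The height argument of \cite{source} is unaffected, since it only needs to count clusters smaller than the center of the ball.

\section{Height Bounds by Kraft's Equality}

\heightBound*

Fix a $c$-approximate run. The \emph{length} of the dendrogram edge from $A$ to its parent $A\cup B$ is $d(A,A\cup B)$. By weight-stability, it is at most $|B|/|A\cup B|$ times the value of the merge.

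\subsection{Bounding Distances Along a Path}\label{sec:chain}

\begin{lemma}\label{lem:chain}
If $Z_0\subseteq\dots\subseteq Z_m$ and $d(Z_{i-1},Z_i)\leq w$ for all $i$, then $d(Z_0,Z_m)\leq(2m)^pw$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. A chain of at most $2^s$ steps has its ends within $2^{ps}w$, by induction on $s$: split it in the middle and apply \eqref{eq:tri}. Now choose $s$ with $m\leq2^s<2m$.
\end{proof}

\subsection{Long Paths Force Growth}

For an internal node $X$ of the dendrogram, let $\delta(X)$ be the largest value of any merge of the run up to and including the one that creates $X$. Set
\[
q=p\kappa,\qquad H=\bigl\lceil10\,\alpha\,(6c)^\kappa(8q)^q\bigr\rceil,\qquad \eta=(2H)^{-p}.
\]

\begin{lemma}\label{lem:growth}
If $X_0,X_1,\dots,X_H$ are internal nodes, each a child of the next, then
\[
|X_H|\,\delta(X_H)>(1+\eta)\,|X_0|\,\delta(X_0).
\]
\end{lemma}
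\begin{proof}
Suppose not, and write $\delta=\delta(X_0)$ and $Y_i=X_i\setminus X_{i-1}$. Neither $|X|$ nor $\delta(X)$ decreases along the path, so $\delta(X_H)\leq2\delta$ and $|X_H|\leq(1+\eta)|X_0|$. Thus every edge below $X_H$ has length at most $2\delta$. Since $|Y_i|\leq\eta|X_i|$, every edge $X_{i-1}X_i$ has length at most $2\eta\delta$.

Let $\cC$ be the clustering just before the merge that attains $\delta(X_0)$. That merge is $c$-approximate, so $\cC$ is $(\delta/c)$-separated. Each $Y_i$ is a cluster at some later time. Cutting off its subtree at $\cC$ therefore leaves a full binary tree, possibly a single node, whose leaves belong to $\cC$. These $H$ trees are disjoint. Let $N_j$ be their total number of leaves of depth $j$. In a full binary tree the sum of $2^{-\mathrm{depth}}$ over the leaves is $1$, since the weight of an internal node is the sum of the weights of its children (Kraft's equality). Hence
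\[
H=\sum_{j\geq0}2^{-j}N_j .
\]

Let $A$ be a leaf of depth $j$ in the tree of $Y_i$. Lemma~\ref{lem:chain} gives
\[
d(A,X_i)\leq(2j+2)^p\cdot2\delta\qquad\text{and}\qquad d(X_i,X_H)\leq(2H)^p\cdot2\eta\delta=2\delta .
\]
So $d(A,X_H)\leq(4j+4)^p\cdot2\delta$ by \eqref{eq:tri}, and packing $\cC$ around $X_H$ gives
\[
N_j\leq\alpha(6c)^\kappa(4j+4)^q\leq\alpha(6c)^\kappa(8q)^q\,e^{(j+1)/2}\leq\frac H{10}\,e^{(j+1)/2}.
\]
The middle step is $y\leq e^y$ for $y=(j+1)/(2q)$. We reach the contradiction
\[
H\leq\frac H{10}\sum_{j\geq0}2^{-j}e^{(j+1)/2}=\frac H{10}\cdot\frac{\sqrt e}{1-\sqrt e/2}<H.\qedhere
\]
\end{proof}

\subsection{Concluding the Height Bound}\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The first merge has value at least $1$, so $1\leq|X|\,\delta(X)\leq n\Lambda=\poly(n)$ for every internal node $X$. By Lemma~\ref{lem:growth}, this product grows by a factor of at least $1+\eta\geq2^\eta$ with every $H$ steps toward the root. The height is therefore at most
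\[
H\bigl(1+\eta^{-1}\log(n\Lambda)\bigr)=O(H^{p+1}\log n).
\]
Finally, $p$ is a constant and $\kappa,q=O(k)$, so $H=O(\alpha(kc)^{O(k)})$.
\end{proof}

\subsection{A Sharper Bound for Ward's}

\wardHeight*
\begin{proof}
Let $X_0,\dots,X_m$ be internal nodes, each a child of the next, with $\delta(X_m)\leq2\delta(X_0)$. The clustering just before the merge attaining $\delta(X_0)$ is $(\delta(X_0)/c)$-separated, and $X_m$ is assembled from more than $m$ of its members. Lemma~\ref{lem:ward} with $R/r=2c$ gives $m<2(1+\log n)(1+4\sqrt c)^k$. Along a path to the root, $\delta$ can double at most $\log\Lambda=O(\log n)$ times.
\end{proof}

\section{Parallel Algorithms from Height Bounds}

\generalAlg*

\noindent Decreasing $\eps$ preserves the hypotheses, so we assume $\eps\leq1$ throughout this section.

\subsection{Algorithm Description}

The algorithm has one \emph{phase} for each $r=1,(1+\eps),(1+\eps)^2,\dots$ up to $\Lambda$, so there are $O(\log n)$ phases. Two distinct clusters are \emph{close} if their distance is less than $(1+\eps)r$. A phase starts with an $r$-separated clustering and runs in rounds until no close pair is left.

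Let $\cC$ be the clustering at the start of a round, and let $A\in\cC$ belong to a close pair. The \emph{bounce-back path} of $A$ is the sequence $A_0=A$, $A_i=A_{i-1}\cup B_i$, where $B_i$ is a member of $\cC\setminus\{A,B_1,\dots,B_{i-1}\}$ nearest to $A_{i-1}$. It stops at the first $l\geq1$ for which every remaining member of $\cC$ is at distance at least $r$ from $A_l$. Its first merge thus has value less than $(1+\eps)r$, and its later merges have values less than $r$.

We say that the path \emph{uses} $A,B_1,\dots,B_l$. The paths of $A\neq A'$ \emph{conflict} if they use a common cluster, or if $d(A_i,A'_j)<r$ for some $i,j$. Put
\[
R=2r(4\ell)^p,\qquad D=(\ell+1)\,\alpha\,(3\cdot2^pR/r)^\kappa=\tO(\ell^{O(k)}).
\]
A round computes all paths and marks each independently with probability $1/(2D)$. It then performs the merges of every marked path that conflicts with no other marked path. In the output, these paths are listed one after another in any order.

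\subsection{Correctness}

\begin{lemma}\label{lem:correct}
If $\cC$ is $r$-separated, then performing pairwise non-conflicting paths one after another makes only $(1+\eps)$-approximate merges and leaves an $r$-separated clustering.
\end{lemma}
\begin{proof}
By induction, the clustering is $r$-separated when the path of $A$ begins. The clusters that this path uses are still present, and its first merge is $(1+\eps)$-approximate. After $i\geq1$ of its merges, any pair at distance less than $r$ contains $A_i$. As there are no conflicts, the other cluster of the pair was not made by an earlier path, so it is a remaining member of $\cC$. If $i<l$, it follows that $A_i,B_{i+1}$ is a closest pair overall. If $i=l$, there is no such pair.
\end{proof}

In particular, each single path continues a $(1+\eps)$-approximate run with a merge of value at least $r$, and so has $l\leq\ell$ merges.

\subsection{Work and Depth}

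\begin{lemma}\label{lem:local}
Each path conflicts with at most $D$ others, and a round takes $\tO(\wnn\, n\ell^{O(k)})$ work and $\tO(\ell^{O(k)})$ depth.
\end{lemma}
\begin{proof}
Weight-stability and Lemma~\ref{lem:chain} give $d(A,A_i)\leq2r(2\ell)^p\le R$. By \eqref{eq:tri}, every set $U$ satisfies
\begin{equation}\label{eq:local}
d(A_i,U)\leq2r\quad\Longrightarrow\quad d(A,U)\leq R .
\end{equation}
Suppose that the paths of $A$ and $A'$ conflict. If both use $U$, then $d(A',U)\leq R$ by \eqref{eq:local} for $A'$. If $d(A_i,A'_j)<r$, then $d(A',A_i)\leq R$ for the same reason, and $d(A,A')\leq2^pR$ by \eqref{eq:tri}. Either way, $A'$ is within $2^pR$ of one of the at most $\ell+1$ clusters used by the path of $A$. By packing, there are at most $D$ such candidates $A'$.

To implement the round, list the clusters within $2^pR$ of each member of $\cC$, using one nearest-neighbor query per member. By \eqref{eq:local}, each step of the path of $A$ needs only a scan of the list of $A$. Each candidate conflict is then tested with $O(\ell^2)$ comparisons and evaluations of $d$.
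\end{proof}

\begin{lemma}\label{lem:rounds}
A phase has $O(hD\log n)$ rounds, with high probability and in expectation.
\end{lemma}
\begin{proof}
Each path is performed with probability at least $\frac1{2D}(1-\frac D{2D})=\frac1{4D}$. So both clusters of a given close pair survive a round with probability at most $1-\frac1{4D}$. Group the rounds into blocks of $\Theta(D\log n)$. With high probability, in each of the first $h+1$ blocks, no close pair present at the start of the block survives it.

In that event, every merge in block $i$, for $2\leq i\leq h+1$, involves a cluster created in block $i-1$ or $i$. By induction over the merges, a cluster created in block $i\le h+1$ has height at least $i$. Block $h+1$ therefore has no merges, so no close pair was present at its start. The argument applies from any state of the phase, so the bound also holds in expectation.
\end{proof}

\subsection{Final Results}

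Theorem~\ref{thm:alg} follows from Lemmas~\ref{lem:correct}--\ref{lem:rounds}, summed over the $O(\log n)$ phases. For centroid and Ward's linkage we find neighbors by the standard grid method \cite{grid}. The following form of it is proved in Appendix~\ref{app:grid}.

\begin{restatable}{lemma}{gridLemma}\label{lem:grid}
Let $k=O(\log\log n)$ and $1\leq K\leq\poly(\log n)$. Let $Q\subseteq\R^k$ consist of at most $n$ points at mutual distance at least $\sigma$. For $n$ query points, the points of $Q$ within $K\sigma$ of each can be listed in $\tO(n)\cdot O(K)^k$ total work and $\tO(1)$ depth.
\end{restatable}

\concreteAlg*

\subsubsection{Proof for Centroid}

By Lemma~\ref{lem:centroid} and Theorem~\ref{thm:height}, we may apply Theorem~\ref{thm:alg} with $\ell=h=O(\log n)$. The algorithm uses nearest-neighbor queries only to build the lists in Lemma~\ref{lem:local}. Lemma~\ref{lem:grid}, with $\sigma=r$ and $K=2^pR/r=O(\log n)$, builds all of them in $\tO(n)$ work and $\tO(1)$ depth per round. \qed

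\subsubsection{Proof for Ward's}

Let $M=2(1+\log n)5^k$, which is polylogarithmic for $k=O(\log\log n)$, and let $\gamma=\eps/(5M)$. We now run one phase for each power $r$ of $1+\gamma$ between $1$ and $\Lambda$, so there are $O(M\log n)$ phases. A pair is close if its distance is less than $(1+\gamma)r$. Each round merges a maximal matching of the close pairs, until none is left. A phase thus starts with an $r$-separated clustering $\cC$. By Lemma~\ref{lem:ward} with $R=2r$, every cluster during the phase consists of at most $M$ members of $\cC$.

\emph{Correctness.} Consider two clusters $U,U'$ present at some moment of the phase, together made of $A_1,\dots,A_m\in\cC$, where $m\leq2M$. For $Z=U\cup U'$, equations \eqref{eq:var} and \eqref{eq:ward} give
\[
V=\sum_{i<j}\frac{|A_i|+|A_j|}{|Z|}\,\dWard(A_i,A_j)\geq(m-1)r .
\]
Subtracting the values of the $m-2$ merges that built $U$ and $U'$ leaves
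\[
\dWard(U,U')\geq(m-1)r-(m-2)(1+\gamma)r\geq(1-2\eps/5)\,r .
\]
Every merge has value less than $(1+\eps/5)r\leq(1+\eps)(1-2\eps/5)r$, so it is $(1+\eps)$-approximate.

\emph{Number of rounds.} By maximality, a pair merged in round $i\geq2$ contains a cluster created in round $i-1$. A cluster created in round $i$ therefore contains more than $i$ members of $\cC$, and a phase has at most $M$ rounds.

\emph{Cost of a round.} The clustering is always $(r/2)$-separated, so the centroids of class $s$ are at least $\sigma=\sqrt{r/(2s)}$ apart. If the smaller cluster of a close pair has class $s$, then by \eqref{eq:ward} the two centroids are within $\sqrt{4r/s}<3\sigma$. Querying every centroid against every class, by Lemma~\ref{lem:grid} with $K=3$, thus finds all close pairs in $\tO(n)$ work and $\tO(1)$ depth. Finally, a maximal matching in a graph with $\tO(n)$ edges can be found in $\tO(n)$ work and $\tO(1)$ depth, with high probability and in expectation \cite{bfs}. \qed

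\appendix

\section{Grid Search Proof}\label{app:grid}

\gridLemma*
\begin{proof}
Tile $\R^k$ by half-open cubes of side $\sigma/\sqrt k$, indexed by $\mathbb Z^k$. Each cube holds at most one point of $Q$. Sort $Q$ by cube index. If a point is within $K\sigma$ of a query, then their indices differ by some $v\in\mathbb Z^k$ with $\|v\|\leq(K+1)\sqrt k$. The unit cubes centered at these vectors have disjoint interiors and lie in a ball of radius $(K+2)\sqrt k$. This ball has volume at most $(2\pi e)^{k/2}(K+2)^k$, so there are $O(K)^k$ such vectors.

Generate the vectors one coordinate at a time, discarding prefixes whose norm is already too large. Each surviving prefix extends by zeros to a valid vector, so at most $O(K)^k$ survive each step. Then, in parallel for each query and each $v$, look up the corresponding cube by binary search and test the point it holds.
\end{proof}

\end{document}
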